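\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\bX}{\mathbf X}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\medbreak}

\title{\bf Necessary and sufficient conditions for Fredholm backstepping,
and finite-time stabilization from a single kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the backstepping problem for a linear control system in a Hilbert space: find a compact perturbation $T$ of the identity which maps the system onto its copy damped at rate $\lambda$. For an arbitrary generator and any number of possibly unbounded controls, we prove that such a $T$ is invertible exactly when the Fattorini--Hautus test holds. It is then the exponential $e^{\lambda X}$ of a Volterra operator $X$, which solves a linear equation not involving $\lambda$. One square integrable kernel, for one decay rate, thus yields the transformations for all rates, a subexponential bound on their norms, and an explicit feedback stabilizing the system in any prescribed time. When the generator has a Riesz basis of eigenvectors and the control is scalar, we give an explicit necessary and sufficient condition for existence, without assuming anything on the growth or the spacing of the eigenvalues. For degenerate parabolic equations, this gives the sharp degeneracy and, up to the log-Lipschitz borderline, the sharp modulus of continuity under which a kernel exists.
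\end{abstract}

\section{Introduction}

We are interested in the backstepping method for a linear control system
\begin{equation}\label{system}
\partial_t u=Au+BU(t),\qquad u(0)=u_0,
\end{equation}
posed in a Hilbert space $H$. Our guiding example is the degenerate parabolic equation
\begin{equation}\label{pde}
\left\{
\begin{aligned}
&\rho(x)\partial_t u=(x^\alpha g(x)u_x)_x,\qquad x\in(0,1),\\
&u(t,0)=0\ \text{ if }\alpha<1,\qquad (x^\alpha g\,u_x)(t,0)=0\ \text{ if }\alpha\geq1,\\
&u(t,1)=U(t),
\end{aligned}
\right.
\end{equation}
where $\alpha\ge0$ and the measurable functions $\rho,g$ lie between two positive constants.

Given $\lambda>0$, one looks for a feedback $U=Ku$ and an isomorphism $T$ such that $v=Tu$ solves the target system
\begin{equation}\label{target}
\partial_t v=Av-\lambda v.
\end{equation}
The closed loop then inherits the decay of \eqref{target}, with an overshoot $\|T\|\,\|T^{-1}\|$. For a PDE on an interval, $T$ is sought in the form
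\begin{equation}\label{kernel}
Tu(x)=u(x)-\int_0^1k(x,y)u(y)\,dy .
\end{equation}
One speaks of a Volterra transformation if $k$ is supported in $\{y\le x\}$, see \cite{KS}, and of a Fredholm transformation in general. Fredholm kernels were built for the Korteweg--de Vries and Kuramoto--Sivashinsky equations in \cite{CL14,CL15}, and for the Schr\"odinger equation in \cite{CGM}.

Gagnon, Lissy and Marx \cite{GLM} treated \eqref{pde} with $\rho=g=1$ and $0<\alpha<1$. Among the problems that they left open are the following. Are there necessary or sufficient conditions, in an abstract setting, for the existence, continuity and invertibility of a Fredholm transformation? Can such transformations give finite-time stabilization, as Volterra ones do in the work of Coron and Nguyen \cite{CN}? What happens for stronger degeneracies and more general coefficients?

Much progress has been made since, for systems whose eigenvalues grow like $n^s$, $s>1$, with the corresponding gap, and whose control coefficients lie between two powers of $n$. Skew-adjoint generators are treated in \cite{GHXZ}, and generators with a Riesz basis of eigenvectors in \cite{HL}. The closest work is \cite{GHMXZ}. For self-adjoint or skew-adjoint generators and control coefficients bounded above and below, it computes $T$ through an infinite Cauchy matrix, bounds $\|T^{\pm1}\|$ by $Ce^{c\lambda^{1/s}}$ for suitable $\lambda$, and deduces null controllability by feedback. In \cite{BH}, the assumptions on parabolic systems are relaxed by changing the target, so that only finitely many modes are damped. To our knowledge, no necessary and sufficient condition for the target \eqref{target} is available without prescribed spectral asymptotics, and all the quantitative results rest on estimates specific to the class of systems considered.

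This article answers the three questions above. The starting point is that a Fredholm backstepping transformation has a logarithm, and that the logarithm satisfies a canonical commutation relation with the plant. This is true for every system of the form \eqref{system}. It reduces the problem for all $\lambda$ to a single linear equation, and it makes quantitative estimates and finite-time stabilization consequences of mere existence.

Section \ref{sec_main} contains the definitions and the main results. Section \ref{sec_prop} establishes the structure of the transformation, and Section \ref{sec_ex} the existence criterion. Stabilization is proved in Section \ref{sec_stab}. Equation \eqref{pde} is studied in Section \ref{sec_pde}, and a counterexample is built in the appendix.

\section{Preliminaries and main results}\label{sec_main}

\subsection{The operators $T$, $K$ and $B$}

Let $A$ generate a strongly continuous semigroup on a complex separable Hilbert space $H$. We extend $A$ to a bounded operator from $H$ to $H_{-1}=D(A^*)'$. Let $\U$ be a Hilbert space and let $B\in\mathcal L(\U,H_{-1})$ be bounded below. For finitely many controls, this only says that they are linearly independent. No admissibility is required. The space
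\[
\G=\{(u,w)\in H\times H:\ w-Au\in\Ran B\}
\]
is closed, and the relation $w=Au+B\gamma(u,w)$ defines a bounded map $\gamma:\G\to\U$. We denote by $Z$ the projection of $\G$ on the first factor. A $C^1$ function $u$ solves \eqref{system} if and only if $(u,\partial_tu)\in\G$ and $\gamma(u,\partial_tu)=U$. For a boundary control one has $H\cap\Ran B=\{0\}$. In that case $\G$ is the graph of the differential operator with the controlled boundary condition removed, and $\gamma$ is the controlled trace.

\begin{definition}
An operator $T\in\mathcal L(H)$ is a \emph{backstepping transformation} with parameter $\lambda\in\CC$ if
\begin{equation}\label{eqT}
(u,w)\in\G\ \Longrightarrow\ (Tu,Tw+\lambda Tu)\in\G,
\qquad\quad Tb=b\ \text{ for }b\in H\cap\Ran B .
\end{equation}
We call it \emph{Fredholm} if $T-I$ is compact. Its \emph{feedback} is defined on $Z$ by
$Ku=\gamma(u,w)-\gamma(Tu,Tw+\lambda Tu)$.
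\end{definition}

Invertibility is not part of the definition. By the second condition in \eqref{eqT}, $Ku$ does not depend on $w$. We say that $K$ is bounded if it is continuous for the norm of $H$, and we give $A+BK$ the domain $\{u\in Z: Au+BKu\in H\}$.

Condition \eqref{eqT} is a form of the usual operator equalities
\[
T(A+BK)=(A-\lambda I)T,\qquad TB=B,
\]
which does not require $T$ to act on $H_{-1}$. Indeed, if these hold in $H_{-1}$ with $K$ bounded, as in \cite{GLM}, then $w=Au+BU$ gives $Tw+\lambda Tu=ATu+B(U-Ku)$, which is \eqref{eqT}. Conversely, \eqref{eqT} implies that $T$ maps $D(A+BK)$ into $D(A)$, and that the first equality holds on $D(A+BK)$.

We write $\Sp_p$, $0<p<\infty$, for the Schatten classes. When $H=L^2(0,1)$, the condition $T-I\in\Sp_2$ means that $T$ has the form \eqref{kernel} with $k\in L^2((0,1)^2)$.

The central object of the paper is the following equation for $X\in\mathcal L(H)$:
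\begin{equation}\label{eqX}
(u,w)\in\G\ \Longrightarrow\ (Xu,Xw+u)\in\G,
\qquad\quad Xb=0\ \text{ for }b\in H\cap\Ran B .
\end{equation}
To a solution we attach the map $Yu=-\gamma(Xu,Xw+u)$, defined on $Z$. Formally, \eqref{eqX} reads $AX-XA=I+BY$ and $XB=0$. We also recall the Fattorini--Hautus test:
\begin{equation}\label{FH}
\psi\in D(A^*),\quad \mu\in\CC,\quad A^*\psi=\mu\psi,\quad B^*\psi=0\quad\Longrightarrow\quad\psi=0 .
\end{equation}

\subsection{Diagonal systems and the degenerate operator}\label{sec_diag}

We call \eqref{system} \emph{diagonal} if $\U=\CC$ and $A$ has a Riesz basis of eigenvectors, $A\phi_n=-\lambda_n\phi_n$. We write $B=\sum b_n\phi_n$. Equations \eqref{eqT} and \eqref{eqX} are unaffected if we pass to an equivalent inner product or subtract a constant from $A$. We therefore assume that $\{\phi_n\}$ is orthonormal and that $\inf\operatorname{Re}\lambda_n>0$. Consider the condition
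\begin{equation}\label{C}
\left\{
\begin{aligned}
&\text{the }\lambda_n\text{ are distinct and the }b_n\text{ are nonzero},\\
&\#\{n:|\lambda_n|\le r\}=o(r),\ \text{ and }\ \textstyle\sum_{|\lambda_n|\le r}\lambda_n^{-1}\text{ has a finite limit as }r\to\infty .
\end{aligned}
\right.
\end{equation}
The second line holds, for instance, if $\sum|\lambda_n|^{-1}<\infty$. Sums and products over the eigenvalues are always understood as limits over $|\lambda_n|\le r$. Under \eqref{C}, we can define the matrix
\begin{equation}\label{M}
M_{mn}=\frac{b_m}{b_n(\lambda_m-\lambda_n)}\quad(m\ne n),\qquad
M_{nn}=\sum_{m\neq n}\frac1{\lambda_m-\lambda_n}.
\end{equation}

For equation \eqref{pde} we set $a=x^\alpha g$ and $H=L^2(0,1;\rho\,dx)$. The operator $-A$ is the self-adjoint operator associated with the form $\int_0^1a|u'|^2$. The form domain consists of the functions $u\in H\cap H^1_{\rm loc}(0,1]$ of finite energy such that $u(1)=0$ and, if $\alpha<1$, $u(0)=0$. For $\alpha<2$, the operator $-A$ is positive definite with compact resolvent. This is classical for $\rho=g=1$, and the general case has equivalent norms. Let
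\[
d(x)=\int_0^xa^{-1}\Big/\int_0^1a^{-1}\ \text{ if }\alpha<1,\qquad d=1\ \text{ if }\alpha\ge1,\qquad B=-Ad .
\]
Then $\G$ is spanned by the graph of $A$ and by $(d,0)$, and $\gamma(u,w)=u(1)$. An integration by parts gives $B^*\psi=-(a\psi')(1)$. Hence \eqref{FH} holds, by uniqueness in the Cauchy problem at $x=1$.

\subsection{Main results}

The first theorem makes no assumption on the spectrum of $A$ or on the number of controls.

\begin{theorem}[Invertibility and structure of the transformation]\label{thm-struct}\
\begin{enumerate}
\item[(a)] Let $T$ be a Fredholm backstepping transformation with parameter $\lambda_0\neq0$. Then $T$ is invertible if and only if \eqref{FH} holds. In that case $T=e^{\lambda_0X}$ for a compact solution $X$ of \eqref{eqX}, and $X\in\Sp_p$ if and only if $T-I\in\Sp_p$.
\item[(b)] Let $X$ be a compact solution of \eqref{eqX}. Then $\sigma(X)=\{0\}$. For every $\lambda\in\CC$, the operator $T_\lambda=e^{\lambda X}$ is an invertible Fredholm backstepping transformation, and its feedback satisfies
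\[
K_\lambda=Y\int_0^\lambda e^{sX}ds,\qquad A+BK_\lambda=T_\lambda^{-1}(A-\lambda I)T_\lambda .
\]
For $\lambda\ne0$, $K_\lambda$ is bounded if and only if $Y$ is bounded.
\end{enumerate}
\end{theorem}

In particular $T-I$ is a Volterra operator in the abstract sense: it is compact and its spectrum is $\{0\}$. The deduction of invertibility from \eqref{FH} follows an idea used for particular systems in \cite{CL14,CGM,GLM}, where a finite-dimensional eigenspace of the kernel operator is shown to contain an unobservable mode. The passage to the logarithm appears to be new.

For every boundary control system, existence is then equivalent to an a priori inequality. We write $u\otimes\psi$ for the operator $\langle\cdot,\psi\rangle u$.

\begin{corollary}\label{cor-dual}
Assume that $H\cap\Ran B=\{0\}$, and let $\lambda\ne0$. There is an invertible backstepping transformation with $T-I\in\Sp_2$ if and only if there is $C>0$ such that
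\[
\Big|\sum_j\langle u_j,\psi_j\rangle\Big|\le C\,\Big\|\sum_j\big(u_j\otimes A^*\psi_j-w_j\otimes\psi_j\big)\Big\|_{\Sp_2}
\]
for all finite families $(u_j,w_j)\in\G$ and $\psi_j\in D(A^*)\cap\ker B^*$.
\end{corollary}

For diagonal systems the answer is explicit.

\begin{theorem}[Existence and uniqueness]\label{thm-ex}
Let \eqref{system} be diagonal and let $\lambda\neq0$. An invertible Fredholm backstepping transformation exists if and only if \eqref{C} holds and the matrix $M$ defines a compact operator on $\ell^2$. It is then unique and equal to $e^{\lambda X}$, where $X$ has matrix $M$. Its feedback is bounded if and only if $\sum|b_n|^{-2}<\infty$. Moreover $T-I\in\Sp_p$ if and only if $M\in\Sp_p$. In particular, $T-I\in\Sp_2$ if and only if
\[
\sum_n\sum_{m\ne n}\frac{|b_m|^2}{|b_n|^2|\lambda_m-\lambda_n|^2}+\sum_n\Big|\sum_{m\ne n}\frac1{\lambda_m-\lambda_n}\Big|^2<\infty .
\]
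\end{theorem}

The proof identifies $X$ with differentiation in the spectral parameter. In finite dimension, $M$ is, up to conventions, the differentiation matrix of Lagrange interpolation used by Calogero \cite{Cal}. Remark \ref{rem-power} shows that the criterion covers the single-input hypotheses of \cite{HL,GHMXZ}.

\begin{theorem}[Rapid and finite-time stabilization]\label{thm-stab}
Assume that, for one $\lambda_0\neq0$, system \eqref{system} has an invertible backstepping transformation with $T-I\in\Sp_p$, where $0<p<\infty$. Let $X$ be given by Theorem \ref{thm-struct}. There are constants $C,\kappa>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all $\lambda\in\CC$, $\|T_\lambda^{\pm1}\|\le C\exp(C|\lambda|^{p/(p+1)})$. Hence, for $\lambda>0$ and $t\ge0$,
\[
\|e^{t(A+BK_\lambda)}\|\le C\exp\big(C\lambda^{p/(p+1)}-\lambda t\big)\|e^{tA}\| .
\]
\item[(b)] Let $\tau\in(0,1]$ and $\chi(t)=\exp(-\kappa(\tau-t)^{-p})$. For $0\le t<\tau$, set
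\[
K(t)=Y\,\theta_t(X),\qquad \theta_t(\zeta)=\frac1\zeta\Big(\frac{\chi(t)}{\chi(t+\zeta)}-1\Big).
\]
The closed loop $U(t)=K(t)u(t)$ is well posed on $[0,\tau)$, and its solutions satisfy
\begin{equation}\label{ft}
u(t)=\chi(t+X)\,e^{tA}\,\chi(X)^{-1}u_0,\qquad
\|u(t)\|\le C\exp\big(C\tau^{-p}-(\tau-t)^{-p}\big)\|u_0\| .
\end{equation}
If $K_{\lambda_0}$ is bounded, then $U(t)$ obeys the same bound. In that case \eqref{system} is null controllable in time $\tau$ by continuous controls, with cost at most $C\exp(C\tau^{-p})$.
\end{enumerate}
\end{theorem}

Here, well posed means that each $u_0$ in a dense subspace gives a unique $C^1$ solution, and that the solution map extends continuously to $H$. For a kernel in $L^2$ one takes $p=2$. In the class considered in \cite{GHMXZ}, the exponent $1/s$ obtained there is more precise than ours. The point of Theorem \ref{thm-stab} is that it needs no spectral information. Gains that blow up at a prescribed time were used with Volterra kernels for the heat equation in \cite{CN,EPEP}, and \eqref{ft} is an operator analogue of the Gevrey cut-off in the flatness method \cite{MRR}.

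\begin{theorem}[The degenerate parabolic equation]\label{thm-pde}
Consider equation \eqref{pde}.
\begin{enumerate}
\item[(a)] Let $0\le\alpha<2$. Assume that each of $\rho$ and $g$ is the sum of a function of bounded variation and of a function with modulus of continuity $o(\delta\log(1/\delta))$. For every $\lambda\neq0$ there is a unique Fredholm backstepping transformation. It is invertible, its feedback is bounded, and $T-I\in\Sp_p$ for all $p>1$. Its kernel vanishes for $y>x$. In particular, Theorem \ref{thm-stab} applies for every $p>1$.
\item[(b)] If $\alpha\ge2$, there is no invertible Fredholm backstepping transformation for any $\lambda\ne0$.
\item[(c)] Let $\alpha=0$ and $g=1$. Let $\omega$ be a concave modulus of continuity such that
$\limsup_{\delta\to0}\omega(\delta)/(\delta\log(1/\delta))=\infty$.
There is $\rho:[0,1]\to[1/2,2]$, with modulus of continuity $O(\omega)$, for which no injective backstepping transformation exists, Fredholm or not, for any $\lambda\neq0$.
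\end{enumerate}
\end{theorem}

For comparison, the kernels of \cite{CN} are built for a nondegenerate diffusion coefficient of class $H^2$. The equation in (c) is null controllable in any time \cite{MRR}, and $\rho$ can be taken H\"older continuous of every order less than $1$. So null controllability does not imply that backstepping to \eqref{target} is possible. The mollified energy used for (a) and the oscillating coefficient used for (c) are adapted from Colombini, De Giorgi and Spagnolo \cite{CDS}. Such coefficients were brought into control theory by Castro and Zuazua \cite{CZ}.

\section{Properties of the transformation}\label{sec_prop}

This section proves Theorem \ref{thm-struct} and Corollary \ref{cor-dual}. We first show that the backstepping equations are stable under the holomorphic functional calculus.

\subsection{Operator equalities}

\begin{lemma}\label{lem-calc}
Let $S,N\in\mathcal L(H)$ commute, and assume that $\CC\setminus\sigma(S)$ is connected. Suppose that $\mathbf S(u,w)=(Su,Sw+Nu)$ maps $\G$ into itself. Then, for every function $h$ holomorphic near $\sigma(S)$, the operator
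\[
h(\mathbf S)(u,w)=\big(h(S)u,\ h(S)w+Nh'(S)u\big)
\]
maps $\G$ into itself.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-calc}.}
Let $\zeta\notin\sigma(S)$ and $R=(\zeta-S)^{-1}$. Then $(\zeta-\mathbf S)^{-1}(u,w)=(Ru,Rw+NR^2u)$, and Cauchy's formula gives the expression of $h(\mathbf S)$. For large $|\zeta|$, the Neumann series shows that $(\zeta-\mathbf S)^{-1}$ preserves the closed subspace $\G$. So, for $e\in\G$ and $e'\in\G^\perp$, the holomorphic function $\langle(\zeta-\mathbf S)^{-1}e,e'\rangle$ vanishes for large $|\zeta|$. By connectedness it vanishes on all of $\CC\setminus\sigma(S)$. Integrating against $h$ proves the lemma.
\cqfd

The lemma applies when $S$ is a compact perturbation of a multiple of $I$, since $\sigma(S)$ is then countable.

\subsection{Invertibility of the transformation}

\begin{lemma}\label{lem-spec}
Let $T$ be a Fredholm backstepping transformation with parameter $\lambda_0\ne0$. Then $\sigma(T)\subset\{0,1\}$. If $0\in\sigma(T)$, then \eqref{FH} fails.
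\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-spec}.}
Let $\zeta_0\in\sigma(T)\setminus\{1\}$. This is an isolated point of the spectrum, and its Riesz projection $P$ has a finite-dimensional range $E\ne\{0\}$. We apply Lemma \ref{lem-calc} with $S=T$, $N=\lambda_0T$, and $h$ equal to $1$ near $\zeta_0$ and to $0$ near the rest of the spectrum. Since $h'=0$, we obtain
\[
(u,w)\in\G\ \Longrightarrow\ (Pu,Pw)\in\G\cap(E\times E).
\]
If $(0,b)\in\G\cap(E\times E)$, then $b\in H\cap\Ran B$. Hence $Tb=b$, and $b=Pb=0$. Thus $\G\cap(E\times E)$ is the graph of an operator $A_0$ in $E$. Its domain contains $PD(A)$, which is dense in $E$ and therefore equal to $E$. We have shown that
\begin{equation}\label{A0}
Pw=A_0Pu\qquad\text{for all }(u,w)\in\G .
\end{equation}
By \eqref{eqT}, $A_0T=T(A_0+\lambda_0)$ on $E$. If $\zeta_0\neq0$, then $T$ is invertible on $E$, so $A_0$ and $A_0+\lambda_0$ are similar. This is impossible, because their traces differ. Hence $\zeta_0=0$.

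In that case, take a nonzero linear form $\ell$ on $E$ and $\mu\in\CC$ with $\ell A_0=\mu\ell$. Define $\psi\ne0$ by $\langle u,\psi\rangle=\ell(Pu)$. By \eqref{A0},
\begin{equation}\label{unobs}
\langle w,\psi\rangle=\mu\langle u,\psi\rangle\qquad\text{for all }(u,w)\in\G .
\end{equation}
On the graph of $A$, this says that $\psi\in D(A^*)$ and $A^*\psi=\bar\mu\psi$. Then \eqref{unobs} reduces to $\langle\gamma(u,w),B^*\psi\rangle=0$. The map $\gamma$ is onto: for $z\notin\sigma(A)$ and $u=(z-A)^{-1}BU$, we have $\gamma(u,zu)=U$. So $B^*\psi=0$, and \eqref{FH} fails.
\cqfd

\subsection{The logarithm of the transformation}

\noindent\textbf{Proof of Theorem \ref{thm-struct}.}
For $X\in\mathcal L(H)$ we write $\bX(u,w)=(Xu,Xw+u)$.

\medskip\noindent\textbf{First step: from $T$ to $X$.}
If \eqref{FH} holds, then $T$ is invertible by Lemma \ref{lem-spec}. Assume now only that $T$ is invertible. By the same lemma, $\sigma(T)=\{1\}$. Let $h(\zeta)=\lambda_0^{-1}\log\zeta$ near $\zeta=1$, and let $X=h(T)$. Then $T=e^{\lambda_0X}$ and $\lambda_0Th'(T)=I$. Hence Lemma \ref{lem-calc}, with $S=T$ and $N=\lambda_0T$, says that $\bX$ preserves $\G$. Since $h$ has a simple zero at $1$, the operator $X$ is the product of $T-I$ by an invertible operator commuting with $T$. Therefore $X$ is compact, vanishes on $H\cap\Ran B$, and belongs to $\Sp_p$ exactly when $T-I$ does.

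\medskip\noindent\textbf{Second step: from $X$ to $T_\lambda$.}
Let $X$ be any compact solution of \eqref{eqX}. The power series
\[
e^{\lambda\bX}(u,w)=(T_\lambda u,\ T_\lambda w+\lambda T_\lambda u)
\]
preserves $\G$, and $T_\lambda b=b$ on $H\cap\Ran B$. So $T_\lambda$ is an invertible Fredholm backstepping transformation. By Lemma \ref{lem-spec}, $\sigma(e^{\lambda X})=\{1\}$ for every $\lambda$, which forces $\sigma(X)=\{0\}$.

Suppose that \eqref{FH} fails. Then \eqref{unobs} holds for some $\psi\ne0$ and some $\mu$. Applying it to $e^{\lambda\bX}(u,Au)$ for $u\in D(A)$, we find that $T_\lambda^*\psi$ is an eigenvector of $A^*$ with eigenvalue $\bar\mu-\bar\lambda$. This cannot hold for all $\lambda$, since $\sigma(A^*)$ lies in a half-plane. So \eqref{FH} holds, and (a) is proved.

\medskip\noindent\textbf{Third step: the feedback.}
For $h$ holomorphic near $0$, let $h^\sharp(\zeta)=(h(\zeta)-h(0))/\zeta$. By Lemma \ref{lem-calc} with $S=X$ and $N=I$, the operator $h^\sharp(\bX)$ preserves $\G$. Since $h(\bX)=h(0)+\bX h^\sharp(\bX)$, we obtain
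\begin{equation}\label{key}
\gamma\big(h(\bX)(u,w)\big)=h(0)\,\gamma(u,w)-Yh^\sharp(X)u,\qquad(u,w)\in\G .
\end{equation}
The choice $h(\zeta)=e^{\lambda\zeta}$ gives the formula for $K_\lambda$. A pair $(u,w)\in\G$ lies in the graph of $A+BK_\lambda$ if and only if $\gamma(e^{\lambda\bX}(u,w))=0$, that is, if and only if $e^{\lambda\bX}(u,w)$ lies in the graph of $A$. As $e^{\lambda\bX}$ is a bijection of $\G$, we get $A+BK_\lambda=T_\lambda^{-1}(A-\lambda I)T_\lambda$. Finally, if $\lambda\ne0$, then $h^\sharp(0)=\lambda\neq0$, so that $Y=K_\lambda\,(1/h^\sharp)(X)$ on $Z$. This gives the last assertion.
\cqfd

\noindent\textbf{Proof of Corollary \ref{cor-dual}.}
Since $\Ran B$ is closed in $H_{-1}$, a pair $(u,w)$ belongs to $\G$ if and only if $\langle w,\psi\rangle=\langle u,A^*\psi\rangle$ for all $\psi\in D(A^*)\cap\ker B^*$. For $X\in\Sp_2$, equation \eqref{eqX} thus means that
\[
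\operatorname{tr}\big(X(u\otimes A^*\psi-w\otimes\psi)\big)=\langle u,\psi\rangle
\]
for all such $\psi$ and all $(u,w)\in\G$. By the Riesz representation theorem in $\Sp_2$, a solution exists exactly when the stated inequality holds. We conclude by Theorem \ref{thm-struct}.
\cqfd

\section{Existence of the transformation}\label{sec_ex}

In this section the system is diagonal, and we prove Theorem \ref{thm-ex}. We use a theorem of Lindel\"of \cite[Section 2.10]{Boas}. Let $F$ be entire of exponential type zero, with $F(0)=1$ and zeros $z_n$. Then $\#\{n:|z_n|\le r\}=o(r)$, the sums $\sum_{|z_n|\le r}z_n^{-1}$ converge as $r\to\infty$, and $F(z)=\lim_{r\to\infty}\prod_{|z_n|\le r}(1-z/z_n)$.

\subsection{Necessity and uniqueness}

\begin{lemma}\label{lem-diag}
Assume \eqref{FH}. Let $z\mapsto\Phi_z\in H\setminus\{0\}$ be entire, with $(\Phi_z,z\Phi_z)\in\G$. Assume that $F(z)=\gamma(\Phi_z,z\Phi_z)$ has exponential type zero and that $F(0)=1$. Then \eqref{C} holds, and there are numbers $c_n\ne0$ such that
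\begin{equation}\label{columns}
\Phi_{-\lambda_n}=c_n\phi_n,\qquad \partial_z\Phi_{z}\big|_{z=-\lambda_n}=c_n\sum_mM_{mn}\phi_m .
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-diag}.}
The first line of \eqref{C} is \eqref{FH}. In coordinates, the identity $z\Phi_z=A\Phi_z+F(z)B$ reads
\begin{equation}\label{coord}
\langle\Phi_z,\phi_m\rangle=\frac{b_mF(z)}{z+\lambda_m}.
\end{equation}
Hence $F(-\lambda_n)=0$, and $\Phi_{-\lambda_n}=c_n\phi_n$ with $c_n=b_nF'(-\lambda_n)$. As $\Phi_{-\lambda_n}\neq0$, these zeros are simple. There are no others, because $F(z)=0$ makes $\Phi_z$ an eigenvector of $A$ with eigenvalue $z$. Lindel\"of's theorem gives the second line of \eqref{C}, together with
\begin{equation}\label{F}
F(z)=\prod_n\Big(1+\frac z{\lambda_n}\Big),\qquad \frac{F'(z)}{F(z)}=\sum_n\frac1{z+\lambda_n}.
\end{equation}
We differentiate \eqref{coord} at $z=-\lambda_n$. For $m\ne n$, the result is $b_mF'(-\lambda_n)/(\lambda_m-\lambda_n)=c_nM_{mn}$. For $m=n$, it is $c_n$ times the logarithmic derivative of $F(z)/(z+\lambda_n)$ at $-\lambda_n$, which equals $M_{nn}$ by \eqref{F}.
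\cqfd

Let $T$ be an invertible Fredholm backstepping transformation. By Theorem \ref{thm-struct}, \eqref{FH} holds and $T=e^{\lambda X}$, where $X$ is compact and $\sigma(X)=\{0\}$. Set $\Phi_0=(-A)^{-1}B$, so that $(\Phi_0,0)\in\G$ and $\gamma(\Phi_0,0)=1$. Let $\Phi_z=e^{zX}\Phi_0$. Then
\[
(\Phi_z,z\Phi_z)=e^{z\bX}(\Phi_0,0)\in\G .
\]
This function has exponential type zero, since $\sigma(\bX)=\{0\}$. So Lemma \ref{lem-diag} applies. Since $\partial_z\Phi_z=X\Phi_z$, formula \eqref{columns} shows that $X$ has matrix $M$. This proves necessity and uniqueness.

\subsection{Sufficiency}

Assume that \eqref{C} holds and that $M$ is the matrix of a compact operator $X$. By \eqref{C}, formula \eqref{F} defines an entire function $F$ with simple zeros at the points $-\lambda_n$. Hence $\Phi_z=F(z)(z-A)^{-1}B$ is entire. It satisfies \eqref{coord}, and $(\Phi_z,z\Phi_z)\in\G$. For $z\notin\sigma(A)$ we compute
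\begin{align*}
\langle X\Phi_z,\phi_m\rangle
&=b_mF(z)\sum_{n\ne m}\frac1{\lambda_n-\lambda_m}\Big(\frac1{z+\lambda_m}-\frac1{z+\lambda_n}\Big)\\
&=\frac{b_mF(z)}{z+\lambda_m}\sum_{n\neq m}\frac1{z+\lambda_n}
=\partial_z\,\frac{b_mF(z)}{z+\lambda_m}.
\end{align*}
Thus $X\Phi_z=\partial_z\Phi_z$ for all $z$, and therefore
\[
\bX(\Phi_z,z\Phi_z)=\partial_z(\Phi_z,z\Phi_z)\in\G .
\]
The pairs $(\Phi_z,z\Phi_z)$ include $((-A)^{-1}B,0)$ and nonzero multiples of all the $(\phi_n,A\phi_n)$. They span a dense subspace of $\G$, so $\bX$ preserves $\G$. If $B\in H$, we also have
\[
\langle XB,\phi_m\rangle=b_m\Big(M_{mm}+\sum_{n\ne m}\frac1{\lambda_m-\lambda_n}\Big)=0 .
\]
Hence $X$ solves \eqref{eqX}. Theorem \ref{thm-struct} gives the existence of $T$ and the statement on $\Sp_p$.

It remains to consider the feedback. We have $Y\Phi_z=-F'(z)$, and in particular $Y\phi_n=-1/b_n$. If $Y$ is bounded, it follows that $\sum|b_n|^{-2}<\infty$. Conversely, if this sum is finite, then $u\mapsto-\sum\langle u,\phi_n\rangle/b_n$ is a bounded form. By \eqref{coord} and \eqref{F} it agrees with $Y$ on each $\Phi_z$, hence on $Z$ by density in $\G$. Theorem \ref{thm-ex} is proved.
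\cqfd

\begin{remark}\label{rem-power}
Suppose that $|\lambda_m-\lambda_n|\ge c\max(m,n)^{s-1}|m-n|$ and $cn^r\le|b_n|\le Cn^{r+\delta}$, where
\[
0\le\delta<s-1,\qquad \tfrac12-s<r,\qquad r+\delta<s-\tfrac12 .
\]
The entries of $M$ with $m>2n$ or $n>2m$ are then square summable. The other off-diagonal entries are $O(n^{\delta+1-s}/|m-n|)$, and $M_{nn}=O(n^{1-s}\log(n+1))$. By Schur's test, this second part of $M$ is a bounded operator times $\operatorname{diag}(n^{-\varepsilon})$, for some $\varepsilon>0$. So $M\in\Sp_p$ for some $p$, and Theorems \ref{thm-ex} and \ref{thm-stab} apply. For one input, this range contains those of \cite{HL}, where $\delta<(s-1)/2$, and of \cite{GHMXZ}, where $r=\delta=0$.
\end{remark}

\section{Proof of Theorem \ref{thm-stab}}\label{sec_stab}

By Theorem \ref{thm-struct}, $X\in\Sp_p$ and $\sigma(X)=\{0\}$. We use the following inequality of Carleman type, see \cite[Section XI.9]{DS} and \cite{Ban}: there is $C_p>0$ such that every $N\in\Sp_p$ with $\sigma(N)=\{0\}$ satisfies $\|(I-N)^{-1}\|\le\exp(C_p(1+\|N\|_{\Sp_p}^p))$. Taking $N=X/\zeta$ in Cauchy's formula, we get a constant $C_0$ such that
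\begin{equation}\label{carleman}
\|h(X)\|\le C_0\exp(C_0r^{-p})\max_{|\zeta|=r}|h(\zeta)|
\end{equation}
whenever $h$ is holomorphic near the disc $\{|\zeta|\le r\}$.

\medskip\noindent\textbf{First step: rapid stabilization.}
We apply \eqref{carleman} with $h(\zeta)=e^{\pm\lambda\zeta}$ and $r=|\lambda|^{-1/(p+1)}$. This gives the bound on $T_\lambda^{\pm1}$. The rest of (a) follows from $e^{t(A+BK_\lambda)}=e^{-\lambda t}T_\lambda^{-1}e^{tA}T_\lambda$.

\medskip\noindent\textbf{Second step: a time-varying transformation.}
The function $\chi$ is holomorphic and has no zero in $\{\operatorname{Re}t<\tau\}$. For $t\in[0,\tau)$, the operator $\chi(t+X)$ is therefore invertible, and it is smooth in $t$ with derivative $\chi'(t+X)$. If two $C^1$ functions are related by $u(t)=\chi(t+X)v(t)$, then
\[
(u,\partial_tu)=\chi(t+\bX)(v,\partial_tv).
\]
By Lemma \ref{lem-calc}, applied to $\chi(t+\cdot)$ and to its reciprocal, $(u,\partial_tu)\in\G$ if and only if $(v,\partial_tv)\in\G$. In that case, \eqref{key} with $h=\chi(t)/\chi(t+\cdot)$ gives
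\[
\chi(t)\,\gamma(v,\partial_tv)=\gamma(u,\partial_tu)-K(t)u .
\]
So $u$ solves the closed loop if and only if $\partial_tv=Av$. This proves well-posedness, with the dense subspace $\chi(X)D(A)$, and the formula in \eqref{ft}. Moreover, \eqref{key} with $h=\chi(t+\cdot)$ shows that
\begin{equation}\label{control}
U(t)=-Y\,\big(\chi(t+\cdot)\big)^\sharp(X)\,e^{tA}\chi(X)^{-1}u_0 .
\end{equation}

\medskip\noindent\textbf{Third step: decay.}
Fix $c\in(0,1/2]$ such that $\operatorname{Re}(1-\zeta)^{-p}\ge1/2$ for $|\zeta|\le c$, and set $\kappa=2C_0c^{-p}+4$. For $|\zeta|\le c(\tau-t)$ we have $|\chi(t+\zeta)|\le\exp(-\frac\kappa2(\tau-t)^{-p})$. Hence \eqref{carleman}, with $r=c(\tau-t)$, yields
\[
\|\chi(t+X)\|+(\tau-t)\big\|\big(\chi(t+\cdot)\big)^\sharp(X)\big\|\le C\exp\big(-2(\tau-t)^{-p}\big).
\]
In the same way, $\|\chi(X)^{-1}\|\le C\exp(C\tau^{-p})$. The estimate in \eqref{ft} follows.

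If $K_{\lambda_0}$ is bounded, so is $Y$, and \eqref{control} gives the same estimate for $U$. By density, for every $u_0\in H$ the continuous functions $u$ and $U$ satisfy the integrated form of \eqref{system} in $H_{-1}$. Both tend to zero as $t\to\tau$.
\cqfd

\section{Proof of Theorem \ref{thm-pde}}\label{sec_pde}

We prove (a) and (b) here, and (c) in the appendix. The notation is that of Section \ref{sec_diag}.

\subsection{Existence of the kernel}

We shall estimate the columns of $M$ by means of \eqref{columns}.

\medskip\noindent\textbf{First step: the family $\Phi_z$.}
Let $\beta=\max(1-\alpha,0)$, so that $d$ is comparable to $x^\beta$. Let
\[
(Vv)(x)=\int_0^x\frac1{a(y)}\int_0^y\rho v\ dy .
\]
By induction,
\begin{equation}\label{series}
0\le V^jd\le C^{j+1}\,\frac{x^{\beta+j(2-\alpha)}}{(j!)^2}.
\end{equation}
The entire family $\Phi_z=\sum_{j\ge0}z^jV^jd$ solves $(a\Phi_z')'=z\rho\Phi_z$. It is nonzero, since $\Phi_z\sim d$ at $x=0$. Set $F(z)=\Phi_z(1)$. As $a(\Phi_z-d)'=O(x)$, the function $\Phi_z-F(z)d$ lies in the form domain, and an integration by parts shows that $A(\Phi_z-F(z)d)=z\Phi_z$. Thus $(\Phi_z,z\Phi_z)\in\G$ and $\gamma(\Phi_z,z\Phi_z)=F(z)$. By \eqref{series}, $|F(z)|\le Ce^{C|z|^{1/2}}$, and $F(0)=1$. So Lemma \ref{lem-diag} applies, and Jensen's formula gives $\lambda_n\ge cn^2$.

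Let $\mu$ be large, and let $\Phi=\Phi_z$ and $\Psi=\partial_z\Phi_z$ at $z=-\mu^2$. Define $x_0$ by $\mu^2x_0^{2-\alpha}=c_0$, where $c_0$ is a small constant. By \eqref{series}, on $(0,x_0]$ we have
\begin{equation}\label{near0}
d/2\le\Phi\le2d,\qquad|\Psi|\le C\mu^{-2}x^\beta,\qquad|a\Psi'|\le Cx^{\beta+1}.
\end{equation}
In particular $\|\Phi\|_{L^2(0,x_0)}$ is comparable to $x_0^{\beta+1/2}$.

\medskip\noindent\textbf{Second step: an energy estimate.}
We use the variable $s=\frac2{2-\alpha}x^{1-\alpha/2}$, so that $ds=x^{-\alpha/2}dx$, and we denote $d/ds$ by a dot. Let $s_0$ and $s_1$ correspond to $x_0$ and $1$. Then $s_0$ is a constant multiple of $1/\mu$.

Since $x$ is an increasing Lipschitz function of $s$, the assumption on $\rho$ and $g$ also holds in the variable $s$. We extend them by constants and mollify at scale $1/\mu$. The resulting functions $\rho_\mu,g_\mu$ have the same upper and lower bounds, and
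\begin{equation}\label{moll}
\int_0^{s_1}\big(|\dot\rho_\mu|+|\dot g_\mu|+\mu|\rho-\rho_\mu|+\mu|g-g_\mu|\big)ds=o(\log\mu).
\end{equation}
Set $m=(\rho_\mu g_\mu)^{1/2}$, $q=(\rho_\mu/g_\mu)^{1/2}$ and $\nu=\alpha/((2-\alpha)s)$. To a real solution of $(av')'=\rho(-\mu^2v+f)$ we attach
\[
W_v=(\xi,\eta)=\big(\mu\,x^{\alpha/4}m^{1/2}v,\ \ x^{-\alpha/4}m^{-1/2}av'\big).
\]
Note that $\xi^2ds$ is comparable to $\mu^2v^2dx$. A direct computation gives
\begin{equation}\label{sys}
\dot W_v=\begin{pmatrix}\nu/2&\mu q\\-\mu q&-\nu/2\end{pmatrix}W_v+EW_v+\begin{pmatrix}0\\x^{\alpha/4}m^{-1/2}\rho f\end{pmatrix}.
\end{equation}
The entries of $E$ are $\pm\dot m/(2m)$, $\mu m(g^{-1}-g_\mu^{-1})$ and $\mu(\rho_\mu-\rho)/m$. By \eqref{moll}, $\int|E|\,ds=o(\log\mu)$.

Take $f=0$, and set $\vartheta=\nu/(\mu q)$ and $Q=\xi^2+\eta^2+\vartheta\xi\eta$. The contribution of the first matrix in \eqref{sys} to $\dot Q$ is zero. If $C_1$ is large, then $|\vartheta|\le1$ on $[C_1/\mu,s_1]$. On this interval $Q$ is comparable to $|W_v|^2$, and
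\[
|\dot Q|\le C(|\dot\vartheta|+|E|)Q,\qquad\int_{C_1/\mu}^{s_1}|\dot\vartheta|\,ds\le C+C\int_0^{s_1}|\dot q|\,ds=o(\log\mu).
\]
On $[s_0,C_1/\mu]$ we simply use $\big|\frac d{ds}|W_v|^2\big|\le C(\nu+|E|)|W_v|^2$, the integral of $\nu$ being bounded there. By Gr\"onwall's lemma, for every $\varepsilon>0$ and $f=0$,
\begin{equation}\label{prop}
|W_v(s)|\le C_\varepsilon\mu^\varepsilon|W_v(s')|\qquad\text{for all }s,s'\in[s_0,s_1].
\end{equation}

\medskip\noindent\textbf{Third step: the columns of $M$.}
The function $\Psi$ solves the equation of the second step with $f=\Phi$. By \eqref{near0}, and because $\alpha<2$,
\[
|W_\Psi(s_0)|\le Cx_0^{\beta+1-\alpha/4}\le C\|\Phi\|,\qquad\|\Psi\|_{L^2(0,x_0)}\le C\mu^{-2}\|\Phi\| .
\]
The source term in \eqref{sys} has $L^1(ds)$ norm at most $C\|\Phi\|$. So Duhamel's formula and \eqref{prop} give $|W_\Psi|\le C_\varepsilon\mu^\varepsilon\|\Phi\|$ on $[s_0,s_1]$. Altogether,
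\[
\|\Psi\|\le C_\varepsilon\mu^{\varepsilon-1}\|\Phi\| .
\]
We take $\mu^2=\lambda_n$. By \eqref{columns}, the $n$-th column of $M$ has norm $\|\Psi\|/\|\Phi\|\le C_\varepsilon n^{\varepsilon-1}$. Hence $M$ is the matrix of an operator $X\in\Sp_2$. For $1<p\le2$, Jensen's inequality gives $\operatorname{tr}(X^*X)^{p/2}\le\sum\|X\phi_n\|^p<\infty$. Theorem \ref{thm-ex} then provides $T$, with $T-I\in\Sp_p$ for all $p>1$. Since \eqref{FH} holds, every Fredholm backstepping transformation is invertible, and so it coincides with this one.

\medskip\noindent\textbf{Fourth step: the feedback and the support of the kernel.}
For $\mu^2=\lambda_n$ we have $\Phi(1)=0$, so \eqref{prop} gives $|W_\Phi|\le C_\varepsilon\mu^\varepsilon|(a\Phi')(1)|$ on $[s_0,s_1]$. By \eqref{near0},
\[
\|\Phi\|_{L^2(0,x_0)}\le Cx_0^{\beta+\alpha/4}\le C\mu^{-1}|W_\Phi(s_0)| .
\]
Therefore $|b_n|=|(a\Phi')(1)|/\|\Phi\|\ge c_\varepsilon n^{1-\varepsilon}$. By Theorem \ref{thm-ex}, the feedback is bounded.

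Finally, let $x_1\in(0,1)$, and let $\Pi$ be the restriction to $(0,x_1)$. Applying the above on $(0,x_1)$, we get a bounded operator $X_1$ with $X_1\Pi\Phi_z=\Pi\partial_z\Phi_z=\Pi X\Phi_z$. The $\Phi_z$ span a dense subspace of $H$, so $\Pi X=X_1\Pi$, and $\Pi T=e^{\lambda X_1}\Pi$. Thus $Tu$ vanishes on $(0,x_1)$ whenever $u$ does. As $x_1$ is arbitrary, $k(x,y)=0$ for almost all $y>x$. This proves (a).
\cqfd

\begin{remark}
Let $\rho=g=1$ and $\alpha<1$. The identities $XV^jd=(j+1)V^{j+1}d$ show that $Xu(x)=\frac1{2-\alpha}\int_0^xy^{1-\alpha}u(y)\,dy$. Summing the exponential series, we find
\[
k(x,y)=-\frac{\lambda y^{1-\alpha}}{2-\alpha}\sum_{j\ge0}\frac1{j!\,(j+1)!}\Big(\frac{\lambda(x^{2-\alpha}-y^{2-\alpha})}{(2-\alpha)^2}\Big)^j\,\mathbf 1_{y<x}.
\]
By uniqueness, this is the kernel constructed in \cite{GLM} as an eigenfunction series. For $\alpha=0$ it is the Bessel kernel of \cite{KS}.
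\end{remark}

\subsection{The case $\alpha\ge2$}

Suppose that an invertible Fredholm backstepping transformation exists, and let $X$ be given by Theorem \ref{thm-struct}. Let $R=(1-A)^{-1}$. Applying \eqref{eqX} to the pairs $(Rf,Rf-f)$, $f\in H$, we obtain
\[
R^2=RX-XR-(RB)(YR).
\]
The right-hand side is compact, because the last term is bounded and has rank at most one. Since $R$ is self-adjoint, it is compact too. But for $\alpha\geq2$, the rescalings of a bump function to the intervals $(2^{-j-1},2^{-j})$ are mutually orthogonal and have bounded Rayleigh quotients. This contradiction proves (b).
\cqfd

\section{Conclusion and open problems}

An invertible Fredholm backstepping transformation belongs to a one-parameter group, generated by a Volterra solution of the commutation relation \eqref{eqX}. This reduces its existence to one linear equation, which we have solved completely for diagonal systems. It also shows that any kernel in a Schatten class leads to finite-time stabilization.

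Several questions remain. With more than one control, Theorems \ref{thm-struct} and \ref{thm-stab} and Corollary \ref{cor-dual} apply, but we have no formula like \eqref{M}. Isomorphisms that are not compact perturbations of the identity are outside our theory, except in Theorem \ref{thm-pde}(c), since their spectrum may surround the origin. We do not know whether Theorem \ref{thm-stab}(b) has an analogue when $X$ is compact and lies in no Schatten class. Finally, Theorem \ref{thm-pde} does not decide the case of coefficients that are exactly log-Lipschitz.

\appendix
\section{Proof of Theorem \ref{thm-pde}(c)}

Here $\Phi_z$ is the solution of $\Phi_z''=z\rho\Phi_z$ with $\Phi_z(0)=0$ and $\Phi_z'(0)=1$.

\medskip\noindent\textbf{First step: construction of $\rho$.}
For $0<\varepsilon\le1/10$, the function $e_\varepsilon(s)=\sin s\,\exp(-\varepsilon\int_0^s\sin^2)$ solves
\[
e_\varepsilon''+\rho_\varepsilon e_\varepsilon=0,\qquad\rho_\varepsilon(s)=1+2\varepsilon\sin2s-\varepsilon^2\sin^4s .
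\]
At the points $s\in\pi\mathbb N$ we have $\rho_\varepsilon=1$, $e_\varepsilon=0$ and $|e_\varepsilon'|=e^{-\varepsilon s/2}$.

Let $x_1=1/2$ and $\rho=1$ on $[0,x_1]$. Suppose that $\rho$ is defined and Lipschitz on $[0,x_j]$, with $x_j<1$ and $\rho(x_j)=1$. Set $\Gamma_j=\exp(2\int_0^{x_j}|\rho'|)$. By the assumption on $\omega$, we can choose $\mu_j$ such that
\[
\log\mu_j\ge j\Gamma_j^2,\qquad\mu_j(1-x_j)\ge4\pi,\qquad
\varepsilon_j:=\frac{12\log\mu_j}{\mu_j(1-x_j)}\le\min\Big\{\omega\Big(\frac1{\mu_j}\Big),\frac1{10j}\Big\}.
\]
We continue $\rho$ by $1$ up to the first zero $x_j'\geq x_j$ of $\Phi_{-\mu_j^2}$. Let $x_{j+1}$ be the last point of $x_j'+(\pi/\mu_j)\mathbb N$ that is less than $1$. On $[x_j',x_{j+1}]$ we set $\rho(x)=\rho_{\varepsilon_j}(\mu_j(x-x_j'))$. Both $x_j'-x_j$ and $1-x_{j+1}$ are at most $\pi/\mu_j$. Hence $x_j\to1$, and $x_{j+1}-x_j'\ge(1-x_j)/2$. We complete the definition by $\rho(1)=1$.

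For two points of $[x_j',x_{j+1}]$ at distance $\delta$, the values of $\rho$ differ by at most $C\varepsilon_j\min(1,\mu_j\delta)$. By concavity of $\omega$, this is at most $C\omega(\delta)$. Since $\rho=1$ at the endpoints of these intervals and outside them, $\rho$ has modulus of continuity $O(\omega)$ on $[0,1]$.

\medskip\noindent\textbf{Second step: a necessary condition.}
Let $T$ be an injective backstepping transformation with parameter $\lambda\ne0$. The functions $u$ such that $(u,zu)\in\G$ are the multiples of $\Phi_z$. Hence $T\Phi_z=c(z)\Phi_{z+\lambda}$, where $c$ is entire and has no zero. By \eqref{series}, which only uses the bounds on $\rho$,
\[
C^{-1}(1+|z|)^{-3/4}\le\|\Phi_z\|\le Ce^{C|z|^{1/2}} .
\]
So $c$ has order at most $1/2$, and it is therefore a nonzero constant. Consequently,
\begin{equation}\label{nec}
\|\Phi_{z+\lambda}\|\le C\|\Phi_z\|\qquad\text{for all }z\in\CC .
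\end{equation}

\medskip\noindent\textbf{Third step: contradiction.}
Let $\mu=\mu_j$, $\Phi=\Phi_{-\mu^2}$ and $\Theta=\Phi_{\lambda-\mu^2}$. All constants below are independent of $j$. Since $\Phi=\sin(\mu x)/\mu$ on $[0,1/2]$, we have $\|\Phi\|\ge c/\mu$.

On $[0,x_j']$, the energy $|v'|^2+\mu^2\rho|v|^2$ of a solution of $v''+\mu^2\rho v=0$ varies by a factor at most $\Gamma_j$. Thus $|\Phi'(x_j')|\le\Gamma_j$. By Duhamel's formula and \eqref{nec}, we also get
\[
\|\Theta-\Phi\|_{L^2(0,x_j')}\le C\Gamma_j\mu^{-1}\|\Phi\| .
\]
On $[x_j',x_{j+1}]$ we have $\Phi(x)=\mu^{-1}\Phi'(x_j')\,e_{\varepsilon_j}(\mu(x-x_j'))$. The remaining interval $[x_{j+1},1]$ has length at most $\pi/\mu$. By the choice of $\varepsilon_j$ and $\mu_j$, it follows that
\[
\|\Phi\|^2_{L^2(x_j',1)}\le\frac{C\Gamma_j^2}{\varepsilon_j\mu^3}\le\frac Cj\|\Phi\|^2,
\qquad\mu|\Phi(1)|+|\Phi'(1)|\le C\Gamma_j\mu^{-3}.
\]
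Together with \eqref{nec}, these estimates give
\[
\int_0^1\rho\,\Phi\Theta=(1+o(1))\|\Phi\|^2\qquad\text{as }j\to\infty .
\]
On the other hand $|\Theta''|\le C\mu^2|\Theta|$. Comparing $\Theta$ with its affine Taylor polynomial at $1$, on an interval of length $c/\mu$, we find $|\Theta(1)|+\mu^{-1}|\Theta'(1)|\le C\mu^{1/2}\|\Theta\|$. Green's formula and \eqref{nec} then yield
\[
\Big|\lambda\int_0^1\rho\,\Phi\Theta\Big|=\big|(\Phi\Theta'-\Phi'\Theta)(1)\big|\le C\Gamma_j\mu^{-5/2}\|\Phi\|\le C\Gamma_j\mu^{-3/2}\|\Phi\|^2 .
\]
Letting $j\to\infty$, we obtain $\lambda=0$, which is a contradiction.
\cqfd

{\small
\begin{thebibliography}{99}
\bibitem{Ban} O.~F. Bandtlow. Estimates for norms of resolvents and an application to the perturbation of spectra. \emph{Math. Nachr.} 267, 2004.
\bibitem{Boas} R.~P. Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem{BH} V. Boulard and A. Hayat. F-equivalence for parabolic systems and applications to the stabilization of nonlinear PDE. arXiv:2508.21605.
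\bibitem{Cal} F. Calogero. \emph{Classical Many-Body Problems Amenable to Exact Treatments}. Springer, 2001.
\bibitem{CZ} C. Castro and E. Zuazua. Concentration and lack of observability of waves in highly heterogeneous media. \emph{Arch. Ration. Mech. Anal.} 164, 2002.
\bibitem{CDS} F. Colombini, E. De Giorgi and S. Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa} 6, 1979.
\bibitem{CGM} J.-M. Coron, L. Gagnon and M. Morancey. Rapid stabilization of a linearized bilinear 1-D Schr\"odinger equation. \emph{J. Math. Pures Appl.} 115, 2018.
\bibitem{CL14} J.-M. Coron and Q. L\"u. Local rapid stabilization for a Korteweg--de Vries equation with a Neumann boundary control on the right. \emph{J. Math. Pures Appl.} 102, 2014.
\bibitem{CL15} J.-M. Coron and Q. L\"u. Fredholm transform and local rapid stabilization for a Kuramoto--Sivashinsky equation. \emph{J. Differential Equations} 259, 2015.
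\bibitem{CN} J.-M. Coron and H.-M. Nguyen. Null controllability and finite time stabilization for the heat equations with variable coefficients in space in one dimension via backstepping approach. \emph{Arch. Ration. Mech. Anal.} 225, 2017.
\bibitem{DS} N. Dunford and J.~T. Schwartz. \emph{Linear Operators, Part II}. Interscience, 1963.
\bibitem{EPEP} N. Espitia, A. Polyakov, D. Efimov and W. Perruquetti. Boundary time-varying feedbacks for fixed-time stabilization of constant-parameter reaction--diffusion systems. \emph{Automatica} 103, 2019.
\bibitem{GHMXZ} L. Gagnon, A. Hayat, S. Marx, S. Xiang and C. Zhang. Quantitative Fredholm backstepping and rapid stabilization. arXiv:2605.17941.
\bibitem{GHXZ} L. Gagnon, A. Hayat, S. Xiang and C. Zhang. Fredholm backstepping for critical operators and application to rapid stabilization for the linearized water waves. arXiv:2202.08321.
\bibitem{GLM} L. Gagnon, P. Lissy and S. Marx. A Fredholm transformation for the rapid stabilization of a degenerate parabolic equation. \emph{SIAM J. Control Optim.} 59, 2021.
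\bibitem{HL} A. Hayat and E. Loko. Rapid stabilization of general linear systems with F-equivalence. arXiv:2603.04031.
\bibitem{KS} M. Krstic and A. Smyshlyaev. \emph{Boundary Control of PDEs: A Course on Backstepping Designs}. SIAM, 2008.
\bibitem{MRR} P. Martin, L. Rosier and P. Rouchon. Null controllability of one-dimensional parabolic equations by the flatness approach. \emph{SIAM J. Control Optim.} 54, 2016.
\end{thebibliography}}

\end{document}
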